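\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{construction}{Construction}

\newcommand{\N}{\mathbb N}

\begin{document}

\title{A short construction of $\lambda$-Poisson generic sequences\\ over every alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Becher and Sac Himelfarb constructed infinite sequences in which the number of occurrences of long words in the initial segments follows a prescribed law of mean~$\lambda$, for instance the Poisson law. Their proof rests on infinite de Bruijn sequences and needs an extra hypothesis when the alphabet has two symbols. We give a short, self-contained proof that treats all alphabets alike and needs no extra hypothesis. We sort the periods of the sequences annihilated by iterated differences, and we write each period a suitable number of times.
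\end{abstract}

\section{Introduction and Statement of Results}

Poisson genericity, a notion due to Zeev Rudnick, asks that long blocks of digits of a real number repeat as they would if they were drawn independently at random. We state it for sequences over an alphabet $\Omega$ of $b\geq 2$ symbols.

Let $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The sets of words of length $k$ and of infinite sequences are $\Omega^k$ and $\Omega^{\N}$. For a word $u$, its length is $|u|$, the concatenation of $i$ copies of it is $u^i$, and $u^\infty=uuu\cdots$. The symbols of a sequence $x$ are $x[1],x[2],\ldots$, and we call $x[n\ldots n+k-1]$ the \emph{window} of length $k$ at position~$n$. For a real $\lambda>0$, $i\in\N_0$ and $k\in\N$, put
\[
Z^\lambda_{i,k}(x)=\frac{\#\{w\in\Omega^k : w=x[n\ldots n+k-1]\text{ for exactly $i$ positions } n\leq\lfloor\lambda b^k\rfloor\}}{b^k}.
\]

\begin{definition}
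We call $x\in\Omega^{\N}$ \emph{$\lambda$-Poisson generic} when, for each $i\in\N_0$, the proportion $Z^\lambda_{i,k}(x)$ tends to $e^{-\lambda}\lambda^i/i!$ as $k\to\infty$.
\end{definition}

By a theorem of Peres and Weiss, almost every sequence has this property for all $\lambda$ at once; see~\cite{abm}. For a fixed $\lambda$, the first explicit examples are due to Becher and Sac Himelfarb. They proved the following theorem under the additional hypothesis that $p_0\geq 1/2$ when $b=2$ \cite[Theorem~1]{BS}. The purpose of this note is to give a simpler proof, which has no use for that hypothesis.

\begin{theorem}\label{thm:main}
Let $\Omega$ have $b\geq 2$ symbols and let $\lambda>0$. Suppose that the non-negative reals $(p_i)_{i\in\N_0}$ satisfy $\sum_{i\geq0}p_i=1$ and $\sum_{i\geq0}ip_i=\lambda$. Then the sequence $x\in\Omega^{\N}$ constructed in Section~\ref{sec:construction} satisfies
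\[
\lim_{k\to\infty}Z^\lambda_{i,k}(x)=p_i\qquad\text{for every } i\in\N_0 .
\]
\end{theorem}

The case $p_i=e^{-\lambda}\lambda^i/i!$ reads as follows.

\begin{corollary}\label{cor:main}
For every $b\geq2$ and every $\lambda>0$, the construction gives an explicit $\lambda$-Poisson generic sequence over $b$ symbols.
\end{corollary}

The proof in~\cite{BS} starts from the extension theorem for de Bruijn words of Becher and Heiber~\cite{BH}. It cuts an infinite de Bruijn sequence into blocks of many sizes, dictated by base-$b$ expansions, and it handles $b=2$ separately. We keep its guiding idea, which is to write $i$ times a proportion $p_i$ of a source without repetitions. But we use no de Bruijn words and no graphs, and we cut nothing. Our source is a list of short periodic words, each of which is raised to a power.

Two more ingredients come from earlier work. For $b=2$, Shallit~\cite{Shallit} recently used the same periodic words to build an ``almost de Bruijn'' sequence, and the binary case of our Lemma~\ref{lemma:cycles} is contained in his Lemma~6. The difference map that defines these words goes back to Lempel~\cite{Lempel}. Concatenating periods in lexicographic order is the device by which Fredricksen and Maiorana~\cite{FM} obtain a de Bruijn word of one fixed order. What we add is the observation that, for our periods and with arbitrary exponents, sorting alone makes the errors at the junctions negligible (Lemma~\ref{lemma:windows}). No result of these papers is assumed in the proof.

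\begin{remark}
The sequence $x$ can be made computable whenever $(p_i)_{i\in\N}$ is a computable sequence of reals, as in~\cite{BS}. The details are in Remark~\ref{rem:computable}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The construction}\label{sec:construction}

Take $\Omega=\{0,\ldots,b-1\}$, with arithmetic modulo~$b$. Let $\sigma$ be the shift and $\Delta=\sigma-1$ the difference operator on $\Omega^{\N}$, that is,
\[
(\sigma s)[n]=s[n+1],\qquad (\Delta s)[n]=s[n+1]-s[n].
\]
Put $V_0=\emptyset$ and $V_k=\{s\in\Omega^{\N}:\Delta^ks=0\}$ for $k\geq1$. These sets increase with $k$, and $\sigma$ maps each of them into itself. Put also $P_k=b^{\lceil\log_2k\rceil}$, which is bounded by a polynomial in~$k$.

\begin{lemma}\label{lemma:cycles}
Each word of length $k$ is the prefix of exactly one sequence in $V_k$. Each $s\in V_k$ satisfies $\sigma^{P_k}s=s$.
\end{lemma}

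\begin{proof}
The equation $(\sigma-1)^ks=0$ is a recurrence that gives $s[n+k]$ in terms of the preceding $k$ symbols and leaves the first $k$ symbols free. This proves the first claim.

Modulo $b$, the polynomial $(1+Y)^b-1$ is a multiple of $Y^2$. By induction on $e$, the polynomial $(1+Y)^{b^e}-1$ is a multiple of $Y^{2^e}$. Taking $Y=\Delta$ and $e=\lceil\log_2k\rceil$ shows that $\sigma^{P_k}-1$ is a multiple of $\Delta^k$, so it vanishes on~$V_k$.
\end{proof}

Thus $V_k$ splits into orbits of $\sigma$, which we call \emph{cycles}, each with at most $P_k$ elements. The \emph{name} of a cycle is the shortest word $u$ such that $u^\infty$ is its lexicographically least element. The cycle then consists of the $|u|$ distinct sequences $\sigma^a(u^\infty)$, $0\leq a<|u|$.

Let $L_k$ be the list of the names $u$ of the cycles in $V_k\setminus V_{k-1}$, sorted by the lexicographic order of~$u^\infty$. The total length of these names is $N_k=\#(V_k\setminus V_{k-1})$, so $N_1+\cdots+N_k=b^k$.

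\begin{construction}
Start from the empty word and perform the following step for $k=1,2,\ldots$

\medskip\noindent
\textbf{Step $k$.} For $i=1,2,\ldots$ in turn, remove from the front of $L_k$ as many names as possible with total length at most $p_iN_k$. For each removed name $u$, in order, append $u^i$ to the output.

\medskip\noindent
Let $x_k$ be the output after Step $k$, and let $x$ be the limit of the words~$x_k$.
\end{construction}

Each step is finite, since $p_iN_k<1$ once $i>\lambda N_k$. We call each appended power $u^i$ a \emph{run}, and we say that the sequences in the cycle named $u$ have \emph{exponent}~$i$. The sequences in the unused cycles have exponent~$0$.

\subsection{An example}

Let $b=2$, $p_0=1/4$, $p_1=1/2$ and $p_2=1/4$, so that $\lambda=1$. These are the first six steps.

\begin{center}\small
\begin{tabular}{c|c|l|l}
$k$ & $N_k$ & $L_k$ & runs appended\\ \hline
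1 & 2 & $0,\ 1$ & $0$\\
2 & 2 & $01$ & none\\
3 & 4 & $0011$ & none\\
4 & 8 & $0001,\ 0111$ & $0001$\\
5 & 16 & $00001111,\ 00101101$ & $00001111$\\
6 & 32 & $00000101,\ 00011011,\ 00100111,\ 01011111$ & $00000101,\ 00011011,\ (00100111)^2$
\end{tabular}
\end{center}

Five windows of length $6$ cross from the run $00000101$ into the run $00011011$. Both runs begin with $000$, so three of these five windows are the same as if the first run had gone on repeating. We shall see that, for large $k$, sorting produces this effect at almost all positions.

\subsection{Correctness}

We need two lemmas. The first counts exponents and the second controls the junctions between runs. Let $m_{i,k}$ be the number of sequences in $V_k$ with exponent~$i$.

\begin{lemma}\label{lemma:counts}
As $k\to\infty$, we have $m_{i,k}/b^k\to p_i$ for every $i\in\N_0$, and $|x_k|/b^k\to\lambda$. In particular, $x$ is infinite.
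\end{lemma}

\begin{proof}
Let $i\geq1$. The names raised to the power $i$ in Step $d$ have total length between $p_iN_d-P_d$ and $p_iN_d$. Indeed, either the next name does not fit, or the list is exhausted, and in the latter case their total length is at least $(1-p_1-\cdots-p_{i-1})N_d\geq p_iN_d$. Summing over $d\leq k$ gives
\[
p_i-\frac{kP_k}{b^k}\leq\frac{m_{i,k}}{b^k}\leq p_i ,
\]
so $m_{i,k}/b^k\to p_i$. The remaining claims follow by dominated convergence, because $m_{0,k}=b^k-\sum_{i\geq1}m_{i,k}$ and $|x_k|=\sum_{i\geq1}i\,m_{i,k}$.
\end{proof}

Fix $k$. From now on all windows have length~$k$. Write $x_k=v_1\cdots v_r$ as the concatenation of its runs, and put $s_j=v_j^\infty$. At a position of $x_k$ that lies in $v_j$, the \emph{expected window} is the one we would see if this run went on repeating forever. In other words, it is the window at that position of
\[
y_j=v_1\cdots v_{j-1}s_j .
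\]

\begin{lemma}\label{lemma:windows}
The window of $x$ is the expected one at all but $O(b^k(\log k)/k)$ of the positions $n\leq|x_k|$.
\end{lemma}

\begin{proof}
Put $y_{r+1}=x$ and define $s_{r+1}$ by $x=x_ks_{r+1}$. For $1\leq h\leq r$ we have $s_h=v_hs_h$, and hence
\[
y_h=v_1\cdots v_h\,s_h,\qquad y_{h+1}=v_1\cdots v_h\,s_{h+1}.
\tag{$\ast$}
\]
Say that $h$ \emph{spoils} a position $n\leq|v_1\cdots v_h|$ if $y_h$ and $y_{h+1}$ have different windows at~$n$. If the window of $x$ at a position in $v_j$ is not the expected one, then the window there changes somewhere along $y_j,y_{j+1},\ldots,y_{r+1}$, so the position is spoiled by some~$h$.

Let $1\leq t<k$. By $(\ast)$, each $h$ spoils at most $k$ positions, and it spoils at most $t$ positions if $s_h$ and $s_{h+1}$ have the same prefix of length $k-t$. Within one step the sequences $s_h$ come in lexicographic order, so this prefix changes fewer than $b^{k-t}$ times. Counting also the last run of each of the $k$ steps, it changes for at most $kb^{k-t}$ values of~$h$. So the number of spoiled positions is at most
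\[
tr+k^2b^{k-t}.
\]
The $r$ runs are powers of distinct names, whose total length is at most $b^k$. At most $2b^{k/2}$ of these names have length at most $k/2$, and at most $2b^k/k$ are longer. Hence $r=O(b^k/k)$. For large $k$, the choice $t=\lceil3\log_bk\rceil$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the expected windows at the positions $1,\ldots,|x_k|$. A run $u^i$ goes $i$ times around the cycle named $u$, so it contributes $i$ copies of $s[1\ldots k]$ for each $s$ in that cycle. By Lemma~\ref{lemma:cycles}, the map $s\mapsto s[1\ldots k]$ is a bijection from $V_k$ to $\Omega^k$. Therefore, for every $i\in\N_0$, the number of words that appear exactly $i$ times in the list is~$m_{i,k}$.

By Lemmas~\ref{lemma:counts} and~\ref{lemma:windows}, replacing, adding or deleting $o(b^k)$ entries turns this list into the list of the windows of $x$ at the positions $1,\ldots,\lfloor\lambda b^k\rfloor$. Each such operation changes the number of appearances of at most two words. Hence
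\[
Z^\lambda_{i,k}(x)=\frac{m_{i,k}}{b^k}+o(1),
\]
and this tends to $p_i$ by Lemma~\ref{lemma:counts}.
\end{proof}

\begin{remark}\label{rem:computable}
To avoid comparisons with real numbers, replace $p_i$ in Step $k$ by any non-negative rational in $[p_i-b^{-k},p_i]$, such as its truncation to $k$ digits in base~$b$. This lowers the bound $p_iN_k$ by at most $1$, so the proof of Lemma~\ref{lemma:counts} holds with $P_d+1$ and $P_k+1$ in place of $P_d$ and~$P_k$. Nothing else changes. The list $L_k$ is found by running the recurrence from each of the $b^k$ initial words, and only the values $i\leq\lceil\lambda\rceil N_k$ need to be examined. So this version of $x$ is computable whenever $(p_i)_{i\in\N}$ is.
\end{remark}

\subsection{On the two-symbol alphabet}

The hypothesis $p_0\geq1/2$ enters~\cite{BS} because a binary de Bruijn word can be extended by two orders but not, in general, by one. Becher and Sac Himelfarb point out that it could be dropped given a binary \emph{quasi-de Bruijn} sequence, meaning one with $Z^1_{1,k}\to1$ \cite[Section~2.4]{BS}. Shallit's sequence has this property, by \cite[Corollary~12]{Shallit}. So the unrestricted binary case can also be reached by running their construction on top of his. His construction selects a starting point on each cycle by a balancing argument, merges overlapping segments in a directed graph, and inserts further words to cover the earlier cycles.

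For the present purpose, Lemma~\ref{lemma:windows} replaces all three of these operations, and a quasi-de Bruijn sequence comes out as the special case $p_1=1$ of Theorem~\ref{thm:main}. For $b=2$ it is the plain concatenation of the lists $L_1,L_2,\ldots$, namely
\[
0\;\;1\;\;01\;\;0011\;\;0001\;\;0111\;\;00001111\;\;00101101\;\;00000101\;\cdots
\]

\begin{thebibliography}{9}

\bibitem{abm}
N.~\'Alvarez, V.~Becher and M.~Mereb.
Poisson generic sequences.
arXiv:2202.01632, 2022.

\bibitem{BH}
V.~Becher and P.~A.~Heiber.
On extending de Bruijn sequences.
\emph{Information Processing Letters} 111 (2011), 930--932.

\bibitem{BS}
V.~Becher and G.~Sac Himelfarb.
A construction of a $\lambda$-Poisson generic sequence.
\emph{Mathematics of Computation} 92 (2023), no.~341. arXiv:2205.03981.

\bibitem{FM}
H.~Fredricksen and J.~Maiorana.
Necklaces of beads in $k$ colors and $k$-ary de Bruijn sequences.
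\emph{Discrete Mathematics} 23 (1978), 207--210.

\bibitem{Lempel}
A.~Lempel.
On a homomorphism of the de Bruijn graph and its applications to the design of feedback shift registers.
\emph{IEEE Transactions on Computers} C-19 (1970), 1204--1209.

\bibitem{Shallit}
J.~Shallit.
An ``almost de Bruijn'' infinite binary word.
arXiv:2612.20054, 2026.

\end{thebibliography}

\end{document}
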